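# Existence of Global Weak Solutions to the Navier–Stokes Equation of the Hard-Rod Fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Navier–Stokes equation for a one-dimensional fluid of hard rods, obtained by C. Boldrighini and Yu. M. Suhov [*Comm. Math. Phys.* 189 (1997), pp. 577–590]. It couples infinitely many conservation laws through a nonlocal, degenerate cross-diffusion term. For periodic $H^1$ data of arbitrary size with bounded velocities and finite entropy, we construct global-in-time weak solutions. They are regular outside a closed set of particle trajectories of zero mass. We also show that the unique strong solution persists as long as the kinetic pressure stays bounded away from zero. No restriction on the Knudsen number is needed, and the velocity distribution may be continuous or discrete.

*Keywords:* hard rods; generalized hydrodynamics; cross-diffusion; existence of weak solutions; partial regularity.

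## 1. Introduction

Hard rods on a line move freely and exchange their velocities when they collide. The number of rods of each velocity is therefore conserved, and the hydrodynamic description contains one conservation law for every velocity. The Euler equation of this fluid was derived from the mechanical dynamics by Boldrighini, Dobrushin and Sukhov [6]. It is the prototype of *generalized hydrodynamics*, the large-scale theory of integrable systems (cf. [5, 9]).

Spohn [20] computed the diffusion matrix of the fluid in equilibrium. Boldrighini and Suhov [7] derived the nonlinear Navier–Stokes correction for local equilibrium initial states, and Doyon and Spohn [12] established its entropy balance. Analogous equations were then proposed for general integrable models (cf. [11]) and have been solved numerically (cf. [19]). It is argued in [15] that long-range correlations modify the correction at later times for the deterministic dynamics. Here we are concerned with the Navier–Stokes equation itself.

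On the Euler scale, existence and uniqueness are known in considerable generality (cf. Hübner and Doyon [16], and [1] for the Toda lattice). These results rest on a reduction to free transport, which the diffusive term destroys. To the best of our knowledge, global existence for large data has remained open for the Navier–Stokes equation, even for finitely many velocities.

The problem combines two known difficulties.

First, the diffusive term is a size-exclusion cross-diffusion operator with exchange rates $|v-w|$. For finitely many species, without convection and with constant total density, weak solutions of such systems follow from the entropy estimate (cf. [2, 14]). Berendsen et al. [3] obtained strong solutions for nearly equal rates, a condition which the rates $|v-w|$ violate badly.

Second, the number density does not diffuse, and the viscosity vanishes quadratically at vacuum. For the compressible Navier–Stokes equations, one controls the density by integrating the momentum equation (cf. [17, 18]). This is not possible here, because the viscous stress is not a multiple of the velocity gradient.

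Main Theorem 4.2 solves the large-data existence problem for bounded velocities. It provides a global weak solution which conserves the velocity distribution, satisfies an entropy inequality, and is regular near almost every particle trajectory. It also shows that the strong solution is unique and can cease to exist only if the kinetic pressure tends to zero somewhere.

The theorem has the following limits. We do not decide whether such a breakdown actually occurs, and we do not claim uniqueness afterwards. Across singular trajectories our weak formulation imposes the conservation law of every species, but no further transmission condition.

The proof supplements the entropy estimate with a separate analysis of the number density, and it has two new ingredients.

- Written for cumulative distribution functions, the diffusion operator is accretive in a Hilbert norm that does not depend on the solution. This is the Cramér norm of statistics (cf. [21]).
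- We propagate bounds on the number density along almost every trajectory, in a neighbourhood which shrinks at a rate determined by the solution.

We also borrow several classical ideas: the primitive of the viscosity (cf. [17]), energy estimates for the viscous flux (cf. Hoff [13]), the interaction functional of Bony [8], and the use of maximal functions to select good trajectories (cf. Crippa and De Lellis [10]).

The model is described in Section 1.1, and the algebra of the diffusion operator in Section 2. In Section 3 we construct approximations with finitely many velocities and derive uniform estimates. In Section 4 we state the main theorem and pass to the limit.

### 1.1. The hard-rod fluid

Let $a>0$ be the rod length, $\varepsilon>0$ the Knudsen parameter, $\mathbb T_X=\mathbb R/X\mathbb Z$, and $V=[v_-,v_+]$ an interval of length $|V|>0$. The unknown $f(t,x,\cdot)$ is a nonnegative measure on $V$, with number density $\rho=\int f$ and momentum $\rho u=\int vf$. The equation reads (cf. [12, (47)–(48)])

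$$
\begin{aligned}
&\partial_tf+\partial_x\Big(\frac{v-a\rho u}{1-a\rho}\,f\Big)=\partial_x\mathcal N,\\
&\mathcal N(v)=\frac{\varepsilon a^2}{2(1-a\rho)}\int_V|v-w|\big(f(w)\partial_xf(v)-f(v)\partial_xf(w)\big)\,dw .
\end{aligned}\tag{1.1}
$$

A common rescaling of $t$ and $x$ changes only $\varepsilon$ and $X$, so we take the total mass to be one. We write $f=\rho h$ with a probability measure $h$. Its variance is the temperature $\Theta$, and $\rho\Theta$ is the kinetic pressure. Moreover, we set

$$
\ell:=\frac1\rho-a,\qquad \kappa(\ell):=\frac{\varepsilon a^2}{2\ell(a+\ell)^2},\qquad
A(h)\phi:=\int_{w\in V}|v-w|\big(\phi(dv)h(dw)-h(dv)\phi(dw)\big).
$$

Thus $\ell$ is the free length per rod. Vacuum corresponds to $\ell=\infty$ and close packing to $\ell=0$. In the mass coordinate $m\in\mathbb T:=\mathbb R/\mathbb Z$, defined by $dm=\rho\,dx-\rho u\,dt$, equation (1.1) becomes

$$
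\ell_t=u_m,\qquad h_t+\big(\ell^{-1}(v-u)h-\kappa(\ell)A(h)h_m\big)_m=0. \tag{1.2}
$$

## 2. Preliminaries

### 2.1. Notation and function spaces

Let $H:=L^2(V)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. The norm of $L^p(\mathbb T)$ or $L^p(\mathbb T;H)$ is denoted by $\|\cdot\|_p$. We identify a probability measure $h$ on $V$ with its distribution function $F(v)=h([v_-,v])$. By Helly's theorem, these functions form a compact subset $\mathcal P$ of $H$. The relative entropy is $\operatorname{Ent}(h|\nu)=\int\log(dh/d\nu)\,dh$.

For $\Phi\in H$ we put $I_-\Phi(v):=\int_{v_-}^v\Phi$ and $I_+\Phi(v):=\int_v^{v_+}\Phi$. For $F\in\mathcal P$ we have $u=v_+-\int_VF$, and we define

$$
b(v):=\int|v-w|\,h(dw)=I_-F+I_+(1-F),\qquad \beta:=\min_Vb,\qquad g:=\tfrac12\int b\,dh .
$$

Then $|v-u|\le b\le|V|$, $\ \beta/2\le g\le|V|$ and $\Theta\le|V|\beta$.

### 2.2. Frequently used formulas

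We introduce

$$
\mathcal A(F)\Phi:=b\,\Phi+(1-F)I_-\Phi+F\,I_+\Phi,\qquad G(F):=-F\,I_+(1-F)-(1-F)I_-F. \tag{2.1}
$$

Let $\phi$ be a signed measure of total mass zero with distribution function $\Phi$. Then $\mathcal A(F)\Phi$ is the distribution function of $A(h)\phi$, and $G(F)$ is that of $(v-u)h$. Indeed, by antisymmetry these distribution functions equal

$$
\iint_{s\le v<w}(w-s)\big(\phi(ds)h(dw)-h(ds)\phi(dw)\big)\quad\text{and}\quad-\iint_{s\le v<w}(w-s)\,h(ds)h(dw).
$$

Splitting $w-s=(w-v)+(v-s)$ gives (2.1). In particular, $|G|\le\min\{b,g\}$.

The map $F\mapsto\mathcal A(F)$ is affine. Its derivative in the direction $\Psi$, applied to $\Phi$, is the bounded bilinear map

$$
\mathcal B(\Psi,\Phi)=(I_-\Psi-I_+\Psi)\,\Phi-(I_-\Phi-I_+\Phi)\,\Psi,\qquad\text{and}\qquad\mathcal B(\Phi,\Phi)=0. \tag{2.2}
$$

The derivative of $G$ is

$$
G'(F)\Phi=(v-u)\Phi+F\,I_+\Phi-(1-F)I_-\Phi .
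$$

**Lemma 2.1 (Accretivity).** *Let $F\in\mathcal P$ and $Q(\Phi):=\langle\Phi,\mathcal A(F)\Phi\rangle$. Then*

$$
Q(\Phi)=\int_Vb\,\Phi^2\,dv+\frac12\int_V\big((I_-\Phi)^2+(I_+\Phi)^2\big)\,dh. \tag{2.3}
$$

*Moreover, with $C=C(V)$, we have for all $\Phi,\Psi\in H$ that*

$$
\beta\|\Phi\|^2\le Q(\Phi)\le C\|\Phi\|^2,\qquad\Big(\int_V\Phi\Big)^2\le4Q(\Phi), \tag{2.4}
$$

$$
\|\mathcal A(F)\Psi\|+|\langle\Psi,G(F)\rangle|\le C\,Q(\Psi)^{1/2},\qquad|\langle\Psi,G'(F)\Phi\rangle|\le C\,Q(\Psi)^{1/2}\|\Phi\|. \tag{2.5}
$$

*Proof.* Since $F(v)=\int\mathbf 1_{\{w\le v\}}h(dw)$, we have

$$
\langle\Psi,F\,I_+\Phi\rangle=\int h(dw)\int_w^{v_+}\Psi\,I_+\Phi\,dv. \tag{2.6}
$$

For $\Psi=\Phi$ the inner integral is $\frac12(I_+\Phi(w))^2$. The term $(1-F)I_-\Phi$ is treated symmetrically, here and below. This proves (2.3), and (2.4) follows because $\int_V\Phi=I_-\Phi+I_+\Phi$.

For $v>w$, the Cauchy–Schwarz inequality gives

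$$
|I_+\Psi(v)|^2\le\log\frac{|V|}{v-w}\int_V|s-w|\,\Psi(s)^2\,ds .
$$

Integrating in $v$ and applying Jensen's inequality in $w$, we find $\|F\,I_+\Psi\|^2\le|V|\int b\Psi^2$. Together with $|G|\le b\le|V|$, this yields the first bound in (2.5).

For the second bound, we use $|v-u|\le b$ in the first term of $G'$. In (2.6) we insert $|I_+\Phi(v)-I_+\Phi(w)|\le|v-w|^{1/2}\|\Phi\|$ and obtain

$$
|\langle\Psi,F\,I_+\Phi\rangle|\le|V|^{1/2}\|\Phi\|\int\Big[|I_+\Psi(w)|+\Big(\int_V|v-w|\Psi^2dv\Big)^{1/2}\Big]h(dw).
$$

By (2.3), the last integral is at most $CQ(\Psi)^{1/2}$. ∎

Next, let $h$ have weights $h_i>0$ at finitely many points $v_0<v_1<\cdots$ of $V$. Let $\phi$ have weights $\phi_i$ at the same points, with $\sum\phi_i=0$. We write $|\phi|_1=\sum|\phi_i|$ and $\xi_i=\phi_i/h_i$, and we define the entropy production

$$
e(h,\phi):=\sum_i\xi_i\,(A(h)\phi)_i=\sum_{i<j}(v_j-v_i)\,h_ih_j(\xi_i-\xi_j)^2 .
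$$

**Lemma 2.2.** *If $\Phi$ is the distribution function of $\phi$ and $e=e(h,\phi)$, then*

$$
4\|\Phi\|^2\le e,\qquad\int_V|\Phi|\le\sqrt{ge},\qquad|A(h)\phi|_1\le2\sqrt{ge},\qquad|(v-u)h|_1\le2g. \tag{2.7}
$$

*Proof.* We have $\Phi(v)=\sum_{v_i\le v<v_j}h_ih_j(\xi_i-\xi_j)$ and $\sum_{v_i\le v<v_j}h_ih_j=F(1-F)\le\frac14$. Applying the Cauchy–Schwarz inequality and integrating in $v$ gives the first bound.

Next, $g=\sum_{i<j}(v_j-v_i)h_ih_j$, and hence $\sum_{i<j}(v_j-v_i)h_ih_j|\xi_i-\xi_j|\le\sqrt{ge}$. This gives the second and third bounds. The last one follows from $|v-u|\le b$. ∎

### 2.3. Formal entropy estimate

Consider a smooth solution of (1.2) with finitely many velocities and positive weights. We replace $1/\ell$ by a general function $\gamma(\ell)$ with primitive $\Gamma$, and write $e=e(h,h_m)$. Testing with $\log h_i$ gives

$$
\frac d{dt}\int_{\mathbb T}\sum_ih_i\log h_i\,dm=\int_{\mathbb T}(\gamma u_m-\kappa e)\,dm .
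$$

The measure $\nu=\int_{\mathbb T}h\,dm$ is conserved, and $\gamma u_m=\Gamma(\ell)_t$. Therefore

$$
\frac d{dt}\int_{\mathbb T}\big(\operatorname{Ent}(h|\nu)-\Gamma(\ell)\big)\,dm+\int_{\mathbb T}\kappa e\,dm=0. \tag{2.8}
$$

This is the entropy balance of [12]. It controls $\kappa\|F_m\|^2$ by (2.7), but it gives neither compactness of $\ell$ nor a lower bound on $\kappa$.

## 3. Discrete-in-velocity approximations

***Assumptions on the initial data.*** Let $f_0=\rho_0h_0$, let $F_0$ be the distribution function of $h_0$, and set $\nu:=\int_{\mathbb T_X}f_0\,dx$. We assume that

$$
\begin{gathered}
\rho_0\in H^1(\mathbb T_X),\qquad 0<a\rho_0<1\ \text{ on }\mathbb T_X,\qquad\int\rho_0\,dx=1,\\
F_0\in H^1(\mathbb T_X;H),\qquad\int\rho_0\operatorname{Ent}(h_0|\nu)\,dx<\infty .
\end{gathered}\tag{3.1}
$$

This covers every nonnegative $f_0\in C^1(\mathbb T_X\times V)$ of unit mass with $0<a\rho_0<1$. It also covers finitely many velocities with $H^1$ weights. Let $x_0(m)$ be the inverse of $x\mapsto\int_0^x\rho_0$. Through this map, $\ell_0$ and $F_0$ are $H^1$ functions of $m$.

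For large $k\in\mathbb N$, we use the grid $v_i=v_-+i|V|/k$, $0\le i\le k$. Let $H_k\subset H$ consist of the functions which are constant on the grid cells, and let $\Pi_k$ be the orthogonal projection onto $H_k$. On measures, $\Pi_k$ distributes each velocity to the two adjacent grid points with linear weights, so it is a Markov kernel. With a mollification $\mathcal M_k$ in $m$ and the uniform distribution $F_*^k$ on the grid, we set

$$
\ell_0^k:=\mathcal M_k\ell_0,\qquad F_0^k:=(1-k^{-1})\,\Pi_k\mathcal M_kF_0+k^{-1}F_*^k,\qquad\nu_k:=\int_{\mathbb T}h_0^k\,dm .
$$

These data are smooth, have positive weights, and converge to $(\ell_0,F_0)$ in $H^1$.

Choose a smooth nondecreasing $r_k$ with $r_k(\ell)=\ell$ for $\ell\ge1/k$ and $r_k(\ell)=1/(2k)$ for $\ell\le0$. For $\ell\in\mathbb R$ we define

$$
\gamma_k:=\frac1{r_k},\qquad\kappa_k:=\gamma_k\Big(\frac{\varepsilon a^2}{2(a+r_k)^2}+\frac1k\Big),\qquad\Gamma_k(\ell):=\int_1^\ell\gamma_k,\qquad K_k(\ell):=\int_1^\ell\kappa_k .
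$$

The function $K_k$ maps $\mathbb R$ onto $\mathbb R$. With $C$ independent of $k$, we have

$$
\kappa_k\le C\gamma_k,\qquad\frac{\gamma_k^2}{\kappa_k}\le C(\gamma_k+1+|\ell|),\qquad\kappa_k\ge\frac1C\ \ (\ell\le2),\qquad\ell^2\kappa_k\le C+\frac\ell k\ \ (\ell\ge1). \tag{3.2}
$$

The approximate problem is to find $(\ell,F)$ with values in $\mathbb R\times H_k$ and initial data $(\ell_0^k,F_0^k)$ such that

$$
\ell_t=u_m,\qquad F_t+J_m=0,\qquad J:=\gamma_k(\ell)G(F)-\kappa_k(\ell)\mathcal A(F)F_m. \tag{$P_k$}
$$

Equivalently, $h_t+j_m=0$ with $j:=\gamma_k(v-u)h-\kappa_kA(h)h_m$. By a *solution* we mean a smooth solution whose weights $h_i$ are positive. Negative values of $\ell$ are allowed.

In the rest of this section we drop the index $k$ and abbreviate

$$
e:=e(h,h_m),\qquad d:=\kappa\|F_m\|^2\le\tfrac14\kappa e,\qquad Z:=\kappa F_m,\qquad\sigma:=\kappa u_m=-\int_VZ\,dv,\qquad K:=K_k(\ell).
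$$

Note that $K_t=\sigma$. Constants may depend on $a,\varepsilon,V$, the data and a fixed time $T$. They are independent of $k$ unless stated otherwise.

### 3.1. A uniform entropy estimate

Let $\mathcal S_0:=\int_{\mathbb T}(\operatorname{Ent}(h_0|\nu)-\log\ell_0)\,dm$ and $\Upsilon(\ell):=\ell-1-\Gamma_k(\ell)$. The function $\Upsilon$ is convex and nonnegative. It equals $\ell-1-\log\ell$ for $\ell\ge1/k$, and it is at least $(k-1)|\ell|$ for $\ell\le0$.

**Lemma 3.1.** *Every solution of $(P_k)$ satisfies*

$$
\int_{\mathbb T}\big(\operatorname{Ent}(h|\nu_k)-\Gamma_k(\ell)\big)(t)\,dm+\int_0^t\!\!\int_{\mathbb T}\kappa e\le\mathcal S_0. \tag{3.3}
$$

*Consequently, with $\ell_-:=\max\{-\ell,0\}$,*

$$
\int_{\mathbb T}\big(\Upsilon(\ell)+|\ell|+k\,\ell_-\big)(t)\,dm+\int_0^t\!\!\int_{\mathbb T}\kappa e\le C. \tag{3.4}
$$

*Proof.* We integrate (2.8). The initial value is at most $\mathcal S_0$, because $-\log$ is convex and the relative entropy is jointly convex and does not increase under Markov kernels. Estimate (3.4) follows since $\int\ell\,dm$ is conserved. ∎

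### 3.2. A weighted estimate for the gradients

**Lemma 3.2.** *Let $(\ell,F)$ solve $(P_k)$ on $[0,t_1]$, where $t_1\le T$. Let $\zeta(t,m)\in[0,1]$ be Lipschitz continuous with $\zeta_t\le0$. Suppose that*

$$
\kappa+\frac{|\kappa'|}{\kappa^2}+\frac{|\gamma'|}\kappa+\frac{\gamma^2}\kappa\le B\qquad\text{on }\{\zeta>0\}. \tag{3.5}
$$

*Define*

$$
E:=\int_{\mathbb T}\zeta^2(d+K_m^2)\,dm,\qquad R:=\int_{\mathbb T}\zeta^2Q(Z_m)\,dm,\qquad D:=\int_{\{\zeta>0\}}d\,dm .
$$

*Then, with $C=C(B)$ independent of $\zeta$ and $k$,*

$$
E(t)+\int_0^tR\,ds\le C\Big(1+\int_0^t\|\zeta_m\|_\infty^2\,D\,ds\Big)\qquad\text{for }t\le t_1. \tag{3.6}
$$

*Proof.* As $Z$ is a multiple of $F_m$, (2.2) gives $(\mathcal AZ)_m=\mathcal AZ_m$. Hence

$$
F_t=\mathcal AZ_m-(\gamma G)_m .
$$

On $\{\zeta>0\}$, Lemma 2.1 and (3.5) yield

$$
|\langle\Psi,(\gamma G)_m\rangle|\le CQ(\Psi)^{1/2}\big(|K_m|+d^{1/2}\big),\qquad Q(Z)+\|Z\|^2+\sigma^2\le Cd,\qquad\sigma_m^2\le4Q(Z_m).
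$$

We differentiate $E$, drop the nonpositive term containing $\zeta_t$, and integrate $\int\zeta^2\langle Z,F_{tm}\rangle$ by parts. This gives

$$
\begin{aligned}
\tfrac12E'+R\le{}&\frac12\int\zeta^2\frac{\kappa'}{\kappa^2}\,\sigma d+\int\zeta^2K_m\sigma_m+\int\zeta^2\langle Z_m,(\gamma G)_m\rangle\\
&-2\int\zeta\zeta_m\langle Z,\mathcal AZ_m-(\gamma G)_m\rangle=:I+II+III+IV .
\end{aligned}
$$

Put $n:=\|\zeta_m\|_\infty$. The bounds above and (2.5) show that

$$
II+III\le C(ER)^{1/2},\qquad IV\le Cn\,D^{1/2}\big(R^{1/2}+E^{1/2}\big),\qquad I\le C\|\zeta\sigma\|_\infty(DE)^{1/2}.
$$

Furthermore,

$$
\|\zeta\sigma\|_\infty\le\|\zeta\sigma\|_1+\|(\zeta\sigma)_m\|_1\le C(1+n)D^{1/2}+2R^{1/2}.
$$

Young's inequality now yields

$$
E'+R\le C(1+D)E+C(1+n^2)D .
$$

Since $E(0)\le C$, and $\int D\,dt\le C$ by (3.4), Gronwall's lemma gives (3.6). ∎

### 3.3. Existence of solutions to $(P_k)$

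**Lemma 3.3.** *Problem $(P_k)$ has a solution on $[0,\infty)$.*

*Proof.* In this proof, constants may depend on $k$. For $F\in\mathcal P\cap H_k$, the function $b$ dominates the distance to the grid. By (2.3), $\mathcal A(F)$ is therefore uniformly positive definite on the finite-dimensional space $H_k$. The same holds for $F$ in a neighbourhood of $\mathcal P\cap H_k$.

*Local solutions.* Let $U=(\ell,F)$ and $s\ge2$. As long as $F$ stays in this neighbourhood, the Moser product and commutator inequalities (cf. [22, Chapter 13]) give

$$
\frac d{dt}\|U\|_{H^s}^2+c\|F\|_{H^{s+1}}^2\le C(\|U\|_{H^2})\big(1+\|U\|_{H^s}^2\big).
$$

This inequality also holds for Fourier–Galerkin approximations. We thus obtain a local smooth solution, whose $H^s$ norms stay bounded as long as its $H^2$ norm does.

Each weight solves the scalar linear equation

$$
(h_i)_t=\big(\kappa\,b(v_i)(h_i)_m-c_ih_i\big)_m,\qquad c_i:=\kappa\,b(v_i)_m+\gamma\,(v_i-u).
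$$

The minimum principle gives $\min h_i(t)\ge\min h_i(0)\exp(-\int_0^t\|(c_i)_m\|_\infty)$. It therefore suffices to bound $\|U\|_{H^2}$ on bounded time intervals.

*A priori bound.* For fixed $k$, condition (3.5) holds for all $\ell\in\mathbb R$. Lemma 3.2 with $\zeta\equiv1$ bounds $K_m$ in $L^\infty_tL^2_m$. By (3.4), $K$ is then bounded, and so is $\ell$. Hence $U$ is bounded in $L^\infty_tH^1_m$. Moreover, $Z$ is bounded in $L^2_tH^1_m$, so that $\|F_m\|_\infty\in L^2_t$.

For every $\delta>0$, interpolation now gives

$$
\begin{aligned}
\|J_{mm}+\kappa\mathcal AF_{mmm}\|_2&\le C\|U_m\|_2\|F_{mm}\|_\infty+C\big(1+\|F_m\|_\infty\big)\big(\|U_{mm}\|_2+\|U_m\|_4^2\big)\\
&\le\delta\|F_{mmm}\|_2+C_\delta\big(1+\|F_m\|_\infty\big)\big(1+\|U\|_{H^2}\big).
\end{aligned}
$$

Thus $\frac d{dt}\|U\|_{H^2}^2\le C(1+\|F_m\|_\infty^2)(1+\|U\|_{H^2}^2)$, and Gronwall's lemma completes the proof. ∎

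### 3.4. The collision rate

The quantity $\gamma g$ is the collision rate per rod. We bound it by an interaction functional in the spirit of [8].

**Lemma 3.4.** *Let $Y(t,m):=\int_0^tJ(s,m)\,ds$. For all large $k$,*

$$
\sup_{[0,T]\times\mathbb T}\|Y\|+\int_0^T\!\!\int_{\mathbb T}\gamma g+\int_{\mathbb T}\sup_{t\le T}|\Gamma_k(\ell)|\,dm\le C. \tag{3.7}
$$

*Proof. The integrated flux.* Let $p:=\int_0^tj\,ds$, whose distribution function is $Y$. Then $p_m=h(0)-h(t)$, so $|p_m|_1\le2$.

By (3.4), there is $\chi\in C_c^\infty(0,\infty)$ with $0\le\chi\le1$, independent of $k$, such that $q:=\chi(\ell)$ satisfies $\int q\,dm\ge\frac12$ at all times. On the support of $\chi$, the coefficients $\gamma$ and $\kappa$ are bounded above and below. By (2.7),

$$
|q_t|+q\,|j|_1\le C\big(1+\sqrt{\kappa e}\big).
$$

Set $y(t):=\sup_m|p|_1$. Since $\int qp\,dm=\int_0^t\!\int(qj+q_tp)$, we obtain

$$
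y(t)\le2+2\Big|\int_{\mathbb T}qp\,dm\Big|_1\le2+C\int_0^t\big(1+\|\sqrt{\kappa e}\|_1\big)(1+y)\,ds .
$$

Gronwall's lemma and (3.4) bound $y$, and hence $Y$.

*The interaction functional.* Let $S(\phi,\psi):=\sum_{i,i'}\operatorname{sgn}(v_i-v_{i'})\phi_i\psi_{i'}$. This form is antisymmetric, so an integration by parts gives

$$
\frac d{dt}\int_{\mathbb T}S\big(p,h+h(0)\big)=\int_{\mathbb T}\Big[S\big(j,h+h(0)\big)+S\big(h(0)-h,j\big)\Big]=2\int_{\mathbb T}S(j,h).
$$

We have $S((v-u)h,h)=g$, and $|S(A(h)h_m,h)|\le2\sqrt{ge}$ by (2.7). Using $\kappa\le C\gamma$, we deduce

$$
\int_0^T\!\!\int\gamma g\le y(T)+2\int_0^T\!\!\int\kappa\sqrt{ge}\le C+\frac12\int_0^T\!\!\int\gamma g+C\int_0^T\!\!\int\kappa e .
$$

This bounds the second term in (3.7).

Finally, (2.7) and (3.2) yield

$$
|\Gamma_k(\ell)_t|\le\gamma\sqrt{ge}\le\kappa e+C(\gamma g+1+|\ell|).
$$

The right-hand side is bounded in $L^1((0,T)\times\mathbb T)$, which bounds the third term. ∎

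### 3.5. Regularity of the number density

Let $B_r(m_0)\subset\mathbb T$ be the arc of radius $r$ around $m_0$, and let $\Lambda\ge2$. We denote by $\mathcal G_k(T,\Lambda)$ the closed set of labels $m_0$ such that

$$
\Lambda^{-1}\le\ell(t,m_0)\le\Lambda\quad\text{for }t\le T,\qquad\int_0^T\!\!\int_{B_r(m_0)}d\le\Lambda r\quad\text{for }0<r\le\tfrac12. \tag{3.8}
$$

For $k\ge\Lambda$, the first condition is equivalent to $\sup_t|\Gamma_k(\ell)|\le\log\Lambda$. By (3.7), (3.4) and the Hardy–Littlewood maximal inequality,

$$
|\mathbb T\setminus\mathcal G_k(T,\Lambda)|\le\frac C{\log\Lambda}. \tag{3.9}
$$

The next lemma is the central step. It extends the bound at one label to a neighbourhood whose size is independent of $k$.

**Lemma 3.5.** *There is $L_*=L_*(T,\Lambda)>0$ such that, for all large $k$ and all $m_0\in\mathcal G_k(T,\Lambda)$,*

$$
(2\Lambda)^{-1}\le\ell\le2\Lambda\qquad\text{on }[0,T]\times B_{L_*}(m_0).
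$$

*Proof.* Let $k\ge2\Lambda$. On $[(2\Lambda)^{-1},2\Lambda]$, the function $\kappa_k$ is bounded below uniformly in $k$. Hence there is $\eta=\eta(\Lambda)>0$ such that

$$
\ell'\in[\Lambda^{-1},\Lambda]\ \text{ and }\ |K_k(\ell)-K_k(\ell')|\le5\eta\quad\Longrightarrow\quad\ell\in[(2\Lambda)^{-1},2\Lambda]. \tag{3.10}
$$

The initial data are bounded in $H^1$. So there is $L_0\in(0,\frac12]$, independent of $k$ and $m_0$, with $|K(0,m)-K(0,m_0)|\le\eta$ on $B_{L_0}(m_0)$.

*Choice of the radius.* We define $L(t)$ and $\zeta$ by

$$
L'=-\eta^{-1}L^{3/2}\|\zeta\sigma_m\|_2,\qquad L(0)=L_0,\qquad\zeta(t,m):=\Big(1-\frac{|m-m_0|}{L(t)}\Big)_+. \tag{3.11}
$$

The right-hand side of this ordinary differential equation is locally Lipschitz in $L>0$, and it is $O(L^{3/2})$ for fixed $k$. Thus $L$ exists on $[0,T]$ and is positive and nonincreasing.

*The density is controlled on the shrinking arc.* Fix $t\le T$ and $m$ with $0<r:=|m-m_0|<L(t)$. For $s\le t$ and $L=L(s)$, the Cauchy–Schwarz inequality gives

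$$
|\sigma(s,m)-\sigma(s,m_0)|\le\|\zeta\sigma_m\|_2\Big(\int_0^r\frac{dn}{(1-n/L)^2}\Big)^{1/2}=\eta\,|L'|\,\frac{\sqrt r}{L\sqrt{L-r}} .
$$

We integrate in $s$ and use $K_t=\sigma$. This yields

$$
|K(t,m)-K(t,m_0)|\le\eta+\eta\int_r^\infty\frac{\sqrt r\,dL}{L\sqrt{L-r}}=(1+\pi)\eta .
$$

By (3.8) and (3.10), $\ell\in[(2\Lambda)^{-1},2\Lambda]$ on $\{\zeta>0\}$. In particular, (3.5) holds with $B=B(\Lambda)$.

*The radius does not collapse.* We apply Lemma 3.2, where now $\|\zeta_m\|_\infty=1/L$. We split $[0,t]$ into the sets on which $2^iL(t)\le L(s)<2^{i+1}L(t)$, for $i\ge0$. The second condition in (3.8) gives

$$
\int_0^t\frac D{L^2}\,ds\le\sum_{i\ge0}\frac{\Lambda\,2^{i+1}L(t)}{(2^iL(t))^2}=\frac{4\Lambda}{L(t)} .
$$

Hence $\int_0^tR\,ds\le C_1/L(t)$ with $C_1=C_1(T,\Lambda)$.

By (3.11) and (2.4), $(L^{-1/2})'=(2\eta)^{-1}\|\zeta\sigma_m\|_2\le\eta^{-1}R^{1/2}$. For $s<t$ we therefore have

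$$
L(t)^{-1/2}-L(s)^{-1/2}\le\eta^{-1}\big(C_1(t-s)\big)^{1/2}L(t)^{-1/2}.
$$

It follows that $L(t)\ge L(s)/4$ whenever $t-s\le\tau:=\eta^2/(4C_1)$. The assertion holds with $L_*:=4^{-\lceil T/\tau\rceil}L_0$. ∎

### 3.6. Exclusion of close packing

**Lemma 3.6.** *Suppose that $1/k\le\ell\le M$ and $\beta\ge\beta_0>0$ on $[0,t_1]\times\mathbb T$, where $t_1\le T$. Then $\ell\ge c$ there, with $c=c(M,\beta_0,T)>0$ independent of $k$ and $t_1$.*

*Proof.* In this range $\gamma=1/\ell$. The function $\lambda:=\gamma/\kappa$ satisfies $C^{-1}\le\lambda\le C$ and $0\le\lambda'\le C$. Hence $0\le(1/\kappa)'\le C$.

*The total flux.* By (2.4), we may define $\Xi:=\mathcal A(F)^{-1}G(F)\in H_k$. It satisfies $\|\Xi\|\le C$ and $\|\Xi_t\|\le C\|F_t\|$. Let $\phi$ be the zero-mass measure with distribution function $\Xi$. Then $A(h)\phi=(v-u)h$, and so

$$
-\int_V\Xi\,dv=\sum_i(v_i-u)\phi_i=e(h,\phi)\ge0 .
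$$

We set $W:=Z-\gamma\Xi$. Then $J=-\mathcal AW$, $\ F_m=W/\kappa+\lambda\Xi$, and

$$
\sigma\ge-C\|W\|. \tag{3.12}
$$

By (2.2),

$$
F_t=\mathcal AW_m+\lambda\,\mathcal B(\Xi,W),\qquad(W/\kappa)_t=F_{tm}-\lambda\Xi_t-\lambda'u_m\Xi .
$$

Also $\|F_t\|\le C(\|W_m\|+\|W\|)$ and $|u_m|\le C(\|W\|/\kappa+1)$.

*Energy estimate.* Let $\mathcal E:=\int\|W\|^2/\kappa\,dm$. Then

$$
\tfrac12\mathcal E'=\int\langle W,(W/\kappa)_t\rangle-\frac12\int(1/\kappa)'\,\sigma\,\frac{\|W\|^2}\kappa .
$$

We integrate $\int\langle W,F_{tm}\rangle$ by parts and use (2.4) and (3.12) to obtain

$$
\tfrac12\mathcal E'+\beta_0\|W_m\|_2^2\le C\Big(\|W\|_2\|W_m\|_2+\|W\|_2^2+\|W\|_\infty\mathcal E+\mathcal E+\|W\|_1\Big). \tag{3.13}
$$

Put $P:=1+\int(\gamma+\kappa e)\,dm$. Since $g\ge\beta_0/2$, (3.4) and (3.7) give $\int_0^{t_1}P\,dt\le C$. Moreover,

$$
\mathcal E\le CP,\qquad\|W\|_1^2\le\mathcal E\int\kappa\le CP\mathcal E,\qquad\|W\|_1\le CP .
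$$

We use the Gagliardo–Nirenberg inequality $\|W\|_\infty\le C\big(\|W\|_1+\|W\|_1^{1/3}\|W_m\|_2^{2/3}\big)$. For every $\delta>0$ it yields

$$
\|W\|_2^2+\|W\|_\infty\mathcal E\le\delta\|W_m\|_2^2+C_\delta\Big(\|W\|_1^2+\|W\|_1\mathcal E+\|W\|_1^{1/2}\mathcal E^{3/2}\Big)\le\delta\|W_m\|_2^2+C_\delta P\mathcal E .
$$

Thus (3.13) becomes $\mathcal E'+\beta_0\|W_m\|_2^2\le CP(1+\mathcal E)$. Gronwall's lemma bounds $\int\|W_m\|_2^2\,dt$, and hence $\int\|W\|_\infty\,dt\le C$.

By (3.12), $K\ge-C$. This proves the lemma, because $K_k(\ell)\le C^{-1}\log\ell$ for $1/k\le\ell\le1$. ∎

## 4. Passage to the limit: Existence of weak solutions

We write (1.1) in terms of distribution functions. As in the theory of degenerate parabolic equations (cf. [4]), the constitutive law for the flux is imposed on an open set outside of which the density vanishes.

**Definition 4.1.** A *weak solution* of (1.1) on $[0,\infty)$ consists of $f=\rho h$ and a relatively open set $\mathcal O\subset[0,\infty)\times\mathbb T_X$, containing $\{0\}\times\mathbb T_X$, with the following properties.

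(a) Outside $\mathcal O$ we have $\rho=0$. On $\mathcal O$, the functions $\rho$ and $F\in\mathcal P$ are continuous, $0<a\rho<1$, and $\rho_x$ and $F_x$ belong locally to $L^\infty_tL^2_x$.

(b) The flux defined by $J:=\ell^{-1}G(F)-\kappa(\ell)\rho^{-1}\mathcal A(F)F_x$ on $\mathcal O$, and by $J:=0$ elsewhere, belongs to $L^1((0,T)\times\mathbb T_X;H)$ for every $T$.

(c) For all smooth, compactly supported $\psi$ (scalar) and $\varphi$ ($H$-valued),

$$
\iint\rho\,(\psi_t+u\psi_x)\,dx\,dt+\int\rho_0\,\psi(0)\,dx=0,
$$

$$
\iint\big(\rho\,\langle F,\varphi_t+u\varphi_x\rangle+\langle J,\varphi_x\rangle\big)\,dx\,dt+\int\rho_0\,\langle F_0,\varphi(0)\rangle\,dx=0. \tag{4.1}
$$

A *strong solution* on $[0,T]$ satisfies (a)–(c) with $\mathcal O=[0,T]\times\mathbb T_X$, for test functions vanishing at $t=T$.

By (2.1), condition (c) is the distributional form of (1.1) on the whole of space-time.

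**Theorem 4.2 (Main Theorem: Existence of weak solutions).** *Let $a,\varepsilon>0$ and suppose that (3.1) holds. Then (1.1) has a weak solution on $[0,\infty)$ with the following properties.*

*(i) For every $t\ge0$ we have $\int f(t)\,dx=\nu$ and*

$$
\int\rho\,\big(\operatorname{Ent}(h|\nu)-\log\ell\big)(t)\,dx+4\iint_{\mathcal O\cap\{s<t\}}\frac{\kappa(\ell)}\rho\,\|F_x\|^2\,dx\,ds\le\mathcal S_0 .
$$

*(ii) There are a relatively open set $\mathcal U\subset[0,\infty)\times\mathbb T$ and a $C^1$ diffeomorphism $(t,m)\mapsto(t,x(t,m))$ from $\mathcal U$ onto $\mathcal O$ with $x_t=u$ and $x_m=1/\rho$. If $(t,m)\in\mathcal U$, then $[0,t]\times\{m\}\subset\mathcal U$. For every $T$, the set of singular labels*

$$
\Sigma_T:=\{m\in\mathbb T:(T,m)\notin\mathcal U\}
$$

*is closed and has measure zero.*

*(iii) Let $0<t_0\le T$, and let $I$ be either $\mathbb T$ or a closed arc with endpoints outside $\Sigma_T$. If $[0,t_0)\times I\subset\mathcal U$ and $a\rho$ stays in a compact subset of $(0,1)$ on this set, then $[0,t_0]\times I\subset\mathcal U$.*

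*(iv) Suppose that the initial temperature is positive everywhere. Then there is $T^*\in(0,\infty]$ such that, for every $T<T^*$, the solution has positive temperature on $[0,T]$ and is the unique strong solution there. If $T^*<\infty$, then*

$$
\inf_{[0,T^*)\times\mathbb T_X}\rho\,\Theta=0 .
$$

*Proof.* Let $(\ell_k,F_k)$ be the solutions given by Lemma 3.3.

*The regular set.* We pass to a subsequence along which the sets $\mathcal G_k(T,\Lambda)$ converge in the Hausdorff metric, for all integers $T$ and all sufficiently large integers $\Lambda$. Each limit $\mathcal G(T,\Lambda)$ has measure at least $1-C(T)/\log\Lambda$. Indeed, every neighbourhood of it contains $\mathcal G_k(T,\Lambda)$ for large $k$, and (3.9) applies.

Call a box $[0,t']\times U$, with $U\subset\mathbb T$ open, *regular* if $\ell_k$ takes values in a fixed compact subset of $(0,\infty)$ on it for all large $k$. Let $\mathcal U$ be the union of the sets $[0,t')\times U$ over all regular boxes. By Lemma 3.5, the box $[0,T]\times B_{L_*/2}(m_0)$ is regular for every $m_0\in\mathcal G(T,\Lambda)$. Hence $\Sigma_T$ is a closed null set for every $T$.

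*Convergence properties.* On a regular box we apply Lemma 3.2 with a cut-off function independent of $t$. It bounds $(\ell_k,F_k)$ in $L^\infty_tH^1_m$, locally in $U$. By $(P_k)$, the time derivatives are then bounded in $L^\infty_tH^{-1}_m$. The sequence is therefore equicontinuous, and $\mathcal P$ is compact.

After a further extraction, $(\ell_k,F_k)\to(\ell,F)$ locally uniformly in $\mathcal U$, and the $m$-derivatives converge weakly in $L^2_{\rm loc}(\mathcal U)$. We now redefine $\mathcal U$ using this final subsequence. The convergence persists on the new set, by equicontinuity and because the old set is dense in it. Consequently,

$$
J_k\rightharpoonup J=\ell^{-1}G(F)-\kappa(\ell)\mathcal A(F)F_m\qquad\text{weakly in }L^2_{\rm loc}(\mathcal U;H). \tag{4.2}
$$

*Continuation.* Under the hypotheses of (iii), there is a compact set $\mathcal K\subset(0,\infty)$ with the following property: for every $t_1<t_0$, we have $\ell_k\in\mathcal K$ on $[0,t_1]\times I$ for all large $k$. Let $\mathcal K'\subset(0,\infty)$ be a compact neighbourhood of $\mathcal K$.

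The endpoints of $I$, if there are any, lie in regular boxes which extend to some time $T'>T$. If $I=\mathbb T$, put $T':=T+1$. Choose $\zeta(m)$ equal to one on $I$ and supported in the union of $I$ and the bases of these boxes.

As long as $t\le T'$ and $\ell_k\in\mathcal K'$ on $I$, Lemma 3.2 bounds $\sigma_k$ in $L^2_tH^1_m(I)$, uniformly in $k$. During this time,

$$
|K_k(\ell_k(t,m))-K_k(\ell_k(t_1,m))|\le C(t-t_1)^{1/2}\qquad\text{for }m\in I .
$$

Hence $\ell_k\in\mathcal K'$ on $[0,t_1+\tau]\times I$, where $\tau>0$ is independent of $t_1$ and $k$. Taking $t_1$ close to $t_0$ gives $[0,t_0]\times I\subset\mathcal U$, which is (iii). The same argument with $t_1=0$ and $I=\mathbb T$ shows that $\{0\}\times\mathbb T\subset\mathcal U$.

*Eulerian coordinates.* We set

$$
x_k(t,m):=\int_0^m(a+\ell_0^k)\,dn+\int_0^tu_k(s,m)\,ds .
$$

Then $\partial_mx_k=a+\ell_k$ and $x_k(t,m+1)=x_k(t,m)+X$. On $\mathcal U$, the maps $x_k$ converge in $C^1_{\rm loc}$ to a map $x$ with $x_t=u$ and $x_m=a+\ell$.

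Let $m<m'$ be labels with $(t,m),(t,m')\in\mathcal U$. Since $\int(\ell_k)_-\,dm\to0$, we have $x(t,m')-x(t,m)\ge a(m'-m)$. Thus $(t,m)\mapsto(t,x(t,m))$ is an injective local diffeomorphism from $\mathcal U$ onto a relatively open set $\mathcal O\subset[0,\infty)\times\mathbb T_X$.

We put $\rho:=1/(a+\ell)$ and $f:=\rho h$ on $\mathcal O$, and $f:=0$ elsewhere. This gives (a) and (ii).

*Existence of weak solutions.* From (2.7) and (3.2) we obtain

$$
\|J_k\|\le C(\gamma_kg_k+\kappa_ke_k),\qquad\ell_k\|J_k\|\le C+C\Big(1+\frac{\ell_k}k\Big)^{1/2}(\kappa_ke_k)^{1/2}\quad\text{where }\ell_k\ge1. \tag{4.3}
$$

By (3.4), (3.7) and weak lower semicontinuity, $(a+\ell)\|J\|$ is integrable over $\mathcal U\cap\{t<T\}$. This is (b).

The first identity in (c) holds because $x(t,\cdot)$ pushes $dm$ forward to $\rho\,dx$ and $x_t=u$. For the second, let $\varphi$ vanish for $t\ge T$. Testing $(P_k)$ with $\varphi(t,x_k(t,m))$ gives

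$$
\iint\Big(\langle F_k,\varphi_t+u_k\varphi_x\rangle+(a+\ell_k)\langle J_k,\varphi_x\rangle\Big)\,dm\,dt+\int\langle F_0^k,\varphi(0,x_k(0,m))\rangle\,dm=0, \tag{4.4}
$$

where the derivatives of $\varphi$ are evaluated at $(t,x_k)$. The terms not containing $J_k$ converge by dominated convergence.

We must show that the flux does not concentrate on $\Sigma_T$. Given $\delta\in(0,1)$, choose $\theta\in C^\infty(\mathbb T;[0,1])$ equal to one near $\Sigma_T$, with $|\operatorname{supp}\theta|\le\delta$. The flux term weighted by $1-\theta$ converges by (4.2).

For the part weighted by $\theta$, fix a smooth function $\omega$ with $\omega(\ell)=a+\ell$ for $\ell\le1$ and $\omega(\ell)=0$ for $\ell\ge2$. By (4.3) and (3.4),

$$
\Big|\iint\theta\,\big(a+\ell_k-\omega(\ell_k)\big)\langle J_k,\varphi_x\rangle\Big|\le C\big(\delta+k^{-1}\big)^{1/2}.
$$

In the remaining term we write $J_k=\partial_tY_k$ and integrate by parts in time. By (3.7), $Y_k$ is bounded. By (3.2) and (3.4), $\partial_t\omega(\ell_k)=\omega'(\ell_k)\partial_mu_k$ is bounded in $L^2$. Therefore

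$$
\Big|\iint\theta\,\omega(\ell_k)\langle J_k,\varphi_x\rangle\Big|\le C\iint\theta\,\big(1+(\ell_k)_-+|\partial_t\omega(\ell_k)|\big)\le C\big(\delta^{1/2}+k^{-1}\big).
$$

We let $k\to\infty$ and then $\delta\to0$ in (4.4). Changing variables by $dx=(a+\ell)\,dm$ gives (4.1).

*Conservation and entropy inequality.* For every $t$, the pair $(\ell_k,F_k)(t,m)$ converges for almost every $m$. Thus $\int h(t)\,dm=\lim\nu_k=\nu$.

We pass to the limit in (3.3). For the first term we use Fatou's lemma and the joint lower semicontinuity of $\operatorname{Ent}$. For the dissipation we use $e_k\ge4\|\partial_mF_k\|^2$ and weak lower semicontinuity on compact subsets of $\mathcal U$.

For $\delta\in(0,1)$, the functions $\delta|\ell_k|-\Gamma_k(\ell_k)$ are bounded below uniformly in $k$. Fatou's lemma and (3.4) then give

$$
\int-\log\ell\,dm\le\liminf_{k\to\infty}\int-\Gamma_k(\ell_k)\,dm+C\delta .
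$$

Letting $\delta\to0$ proves (i).

*The strong solution.* Let $T^*$ be the supremum of all $T$ such that $[0,T]\times\mathbb T\subset\mathcal U$ and $\Theta>0$ on this set. By continuity, $T^*>0$.

Suppose that $T^*<\infty$ and $\rho\Theta\ge c>0$ on $[0,T^*)$. Since $a\rho<1$ and $\Theta\le|V|\beta\le|V|^2$, we then have $\ell\le M$, $\Theta\ge ac$ and $\beta\ge\beta_0>0$ on $[0,T^*)$.

For each $t_1<T^*$ and all large $k$, Lemma 3.6 applies on $[0,t_1]$ with the constants $2M$ and $\beta_0/2$. Hence $\ell$ is bounded away from zero on $[0,T^*)$. By (iii), $[0,T^*]\times\mathbb T\subset\mathcal U$. As $\mathcal U$ is open and $\Theta$ is continuous, this contradicts the definition of $T^*$.

*Uniqueness.* Let $T<T^*$. By (2.4) and Lemma 3.2 with $\zeta\equiv1$, our solution satisfies $\kappa F_m\in L^2(0,T;H^1)$. Hence $\|F_m\|_\infty\in L^2(0,T)$.

Let $\tilde f$ be another strong solution with the same data. Its mass coordinate is a $C^1$ change of variables. In this coordinate, $(\tilde\ell,\tilde F)\in L^\infty(0,T;H^1)$ solves (1.2) in the sense of distributions.

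Suppose that the two solutions agree on $[0,t_0]$ for some $t_0\in[0,T)$. By continuity, $\tilde\beta$ is bounded away from zero for a short time after $t_0$. Put $\bar\ell:=\ell-\tilde\ell$ and $\bar F:=F-\tilde F$, and write

$$
\kappa\mathcal AF_m-\tilde\kappa\tilde{\mathcal A}\tilde F_m=\tilde\kappa\tilde{\mathcal A}\bar F_m+(\kappa\mathcal A-\tilde\kappa\tilde{\mathcal A})F_m .
$$

We test the difference of the equations with $(\bar\ell,\bar F)$. By (2.4) and the Lipschitz continuity of $\mathcal A$ and $G$,

$$
\frac d{dt}\big(\|\bar\ell\|_2^2+\|\bar F\|_2^2\big)+c\|\bar F_m\|_2^2\le C\big(1+\|F_m\|_\infty\big)\big(\|\bar\ell\|_2+\|\bar F\|_2\big)\|\bar F_m\|_2 .
$$

Young's inequality and Gronwall's lemma show that the solutions agree beyond $t_0$, and hence on all of $[0,T]$. Since $x_t=u$, their flow maps agree as well, and so $f=\tilde f$. ∎

## References

[1] A. Aggarwal and M. Nicoletti, *Hydrodynamic limit of the Toda lattice*, arXiv:2611.23805.

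[2] A. Bakhta and V. Ehrlacher, *Cross-diffusion systems with non-zero flux and moving boundary conditions*, ESAIM Math. Model. Numer. Anal. 52 (2018).

[3] J. Berendsen, M. Burger, V. Ehrlacher and J.-F. Pietschmann, *Uniqueness of strong solutions and weak–strong stability in a system of cross-diffusion equations*, J. Evol. Equ. 20 (2020).

[4] F. Bernis and A. Friedman, *Higher order nonlinear degenerate parabolic equations*, J. Differential Equations 83 (1990).

[5] B. Bertini, M. Collura, J. De Nardis and M. Fagotti, *Transport in out-of-equilibrium XXZ chains: exact profiles of charges and currents*, Phys. Rev. Lett. 117 (2016), 207201.

[6] C. Boldrighini, R. L. Dobrushin and Yu. M. Sukhov, *One-dimensional hard rod caricature of hydrodynamics*, J. Stat. Phys. 31 (1983).

[7] C. Boldrighini and Yu. M. Suhov, *One-dimensional hard-rod caricature of hydrodynamics: "Navier–Stokes correction" for local equilibrium initial states*, Comm. Math. Phys. 189 (1997), 577–590.

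[8] J.-M. Bony, *Solutions globales bornées pour les modèles discrets de l'équation de Boltzmann, en dimension 1 d'espace*, Journées Équations aux dérivées partielles (1987).

[9] O. A. Castro-Alvaredo, B. Doyon and T. Yoshimura, *Emergent hydrodynamics in integrable quantum systems out of equilibrium*, Phys. Rev. X 6 (2016), 041065.

[10] G. Crippa and C. De Lellis, *Estimates and regularity results for the DiPerna–Lions flow*, J. Reine Angew. Math. 616 (2008).

[11] J. De Nardis, D. Bernard and B. Doyon, *Hydrodynamic diffusion in integrable systems*, Phys. Rev. Lett. 121 (2018), 160603.

[12] B. Doyon and H. Spohn, *Dynamics of hard rods with initial domain wall state*, J. Stat. Mech. (2017), 073210.

[13] D. Hoff, *Global solutions of the Navier–Stokes equations for multidimensional compressible flow with discontinuous initial data*, J. Differential Equations 120 (1995).

[14] K. Hopf and M. Burger, *On multi-species diffusion with size exclusion*, arXiv:2110.06068.

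[15] F. Hübner, L. Biagetti, J. De Nardis and B. Doyon, *Diffusive hydrodynamics of hard rods from microscopics*, arXiv:2503.07794.

[16] F. Hübner and B. Doyon, *Existence and uniqueness of solutions to the generalized hydrodynamics equation*, arXiv:2411.04922.

[17] A. V. Kazhikhov and V. V. Shelukhin, *Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas*, J. Appl. Math. Mech. 41 (1977).

[18] A. Mellet and A. Vasseur, *Existence and uniqueness of global strong solutions for one-dimensional compressible Navier–Stokes equations*, SIAM J. Math. Anal. 39 (2008).

[19] F. Møller, N. Besse, I. E. Mazets, H.-P. Stimming and N. J. Mauser, *The dissipative generalized hydrodynamic equations and their numerical solution*, arXiv:2212.12349.

[20] H. Spohn, *Hydrodynamical theory for equilibrium time correlation functions of hard rods*, Ann. Physics 141 (1982), 353–364.

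[21] G. J. Székely and M. L. Rizzo, *Energy statistics: a class of statistics based on distances*, J. Statist. Plann. Inference 143 (2013).

[22] M. E. Taylor, *Partial Differential Equations III: Nonlinear Equations*, 2nd ed., Springer, 2011.
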